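# Discrepancy on Nowhere Dense and Monadically Dependent Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every set system that is first-order definable on a nowhere dense class has hereditary discrepancy $O(n^\varepsilon)$ for all $\varepsilon>0$. This settles a conjecture of Grobler, Jiang, Ossona de Mendez, Siebertz, and Vigny. The bound holds for all monadically dependent classes of relational structures, of any arity, and for formulae $\varphi(\bar x;\bar y)$ with any number of variables on both sides. It follows from a decomposition theorem: on every set of $m$ values for $\bar x$, the relation defined by $\varphi$ can be partitioned into combinatorial rectangles so that each tuple occurs in only $m^{o(1)}$ of them. The decomposition also yields $\delta$-approximations of size $\delta^{-1-o(1)}$ and almost-linear Zarankiewicz bounds. The discrepancy bound is optimal in two respects. It characterises monadic dependence among hereditary classes, and no single subpolynomial function works for all nowhere dense classes.

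**Keywords.** Combinatorial discrepancy, first-order logic, nowhere dense classes, monadic dependence, biclique partitions

## 1 Introduction

Splitting a data set evenly and summarising it by a small sample are basic tasks in combinatorics and in data analysis. Both are governed by *discrepancy*. The discrepancy of a family of subsets of a finite set $X$ is the least $D$ such that the elements of $X$ can be given signs $\pm1$ whose sum over every member of the family lies in $[-D,D]$.

We study families given by a first-order formula $\varphi(\bar x;\bar y)$ and a structure $\mathcal A$ with universe $A$. For a finite set $X\subseteq A^{|\bar x|}$, the family consists of the sets
$$\varphi(X,\bar b):=\{\bar a\in X:\mathcal A\models\varphi(\bar a;\bar b)\},\qquad \bar b\in A^{|\bar y|}.$$
We denote its discrepancy by $\operatorname{disc}_\varphi(\mathcal A,X)$. For finite $\mathcal A$, the *hereditary discrepancy* $\operatorname{herdisc}_\varphi(\mathcal A)$ is the maximum of this value over all $X$.

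Grobler, Jiang, Ossona de Mendez, Siebertz, and Vigny [20] connected these quantities to sparsity. They proved that a subgraph-closed graph class has bounded expansion if and only if all its definable set systems have bounded hereditary discrepancy. For nowhere dense classes, they obtained a polynomial upper bound. They conjectured that it can be lowered to $O(n^\varepsilon)$ on $n$-vertex graphs, for every formula and every $\varepsilon>0$.

The polynomial bound comes from shatter functions. Pilipczuk, Siebertz, and Toruńczyk [27] bounded these on nowhere dense classes. Together with the theorems of Matoušek [24] and of Matoušek, Welzl, and Wernisch [26], their result gives
$$\operatorname{disc}_\varphi(\mathcal A,X)=O\bigl(|X|^{1/2-1/(2d)+\varepsilon}\bigr),\qquad d=\min(|\bar x|,|\bar y|).$$
This is subpolynomial only if one side of $\varphi$ is a single variable.

Nowhere dense classes belong to the much larger family of *monadically dependent* classes, which also contains all classes of bounded twin-width or merge-width. Dreier, Mählmann, McCarty, Pilipczuk, and Toruńczyk [15] recently showed that monadically dependent graph classes have almost-linear neighbourhood complexity. Cardinal, McCarty, and Yuditsky [12] derived biclique decompositions of size $n^{1+o(1)}$ for them. These results cover formulae with one variable on each side.

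Our first result is a decomposition theorem for arbitrary formulae. A *rectangle* is a product $X'\times Y'$ of two non-empty sets. A family of rectangles has *overlap* at most $D$ if every element lies in the first factor of at most $D$ of them and in the second factor of at most $D$ of them.

**Theorem 1 (Rectangle Partitions).** *Let $\mathcal C$ be a monadically dependent class of relational structures, let $\varphi(\bar x;\bar y)$ be a formula, and let $\varepsilon>0$. There is a constant $c$ such that, for every $\mathcal A\in\mathcal C$ and every finite $X\subseteq A^{|\bar x|}$, the set*
$$\{(\bar a,\bar b)\in X\times A^{|\bar y|}:\mathcal A\models\varphi(\bar a;\bar b)\}$$
*has a partition into rectangles with overlap at most $c\,|X|^\varepsilon$.*

Thus, each tuple can be given $|X|^{o(1)}$ keys such that $\bar a$ and $\bar b$ share exactly one key if $\varphi(\bar a;\bar b)$ holds, and no key otherwise. The bound does not depend on the size of $\mathcal A$, which may be infinite.

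Neither of the two earlier methods reaches this statement. The proof for bounded expansion eliminates quantifiers using unary functions, and such an elimination does not exist for all nowhere dense classes [20]. Shatter functions do not carry enough information: half-planes have quadratic primal and dual shatter functions, yet their discrepancy on $m$ points can be $\Omega(m^{1/4})$ [2]. Nor can one treat the tuples as new vertices, since adding all pairs of a set, with their projections, destroys monadic dependence.

The proof has four steps.

1. We define a binary *conflict* relation that depends on a few parameters. Outside this relation, two elements interact in only boundedly many ways. By a compactness argument based on Shelah's dichotomy for finitely satisfiable types [28, 9], boundedly many parameters leave every element in conflict with at most half of a given set (Lemma 11). This is a counterpart, for arbitrary arities, of the flip-separability theorem for graphs of Bonnet et al. [8].
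2. A packing argument lowers the fraction from $1/2$ to $1/L$, using $L^{O(1)}$ parameters (Corollary 12).
3. We partition the conflicting pairs into small rectangles and recurse into each of them. For $L=m^{1/h}$, the recursion tree has height at most $h+1$, and the factor $L^{O(1)}$ is paid only once on each branch. This gives an analogue of the well-separated pair decompositions of Callahan and Kosaraju [11] (Theorem 8). Multiplying subpolynomial overlaps along a recursion of bounded depth is a technique of Grohe, Kreutzer, and Siebertz [21], which van Bergerem and Schweikardt [7] formalised as game trees. In our trees, the height is bounded because the sets shrink, and no game is involved.
4. We show that separating two sets of tuples coordinate by coordinate separates them as a whole (Lemma 13).

Our second result follows from Theorem 1 and confirms the conjecture of [20].

**Theorem 2 (Discrepancy).** *Let $\mathcal C$ be a monadically dependent class of relational structures, for example a nowhere dense graph class. For every formula $\varphi(\bar x;\bar y)$ and every $\varepsilon>0$, there is a constant $c$ such that*
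$$\operatorname{disc}_\varphi(\mathcal A,X)\le c\,|X|^\varepsilon$$
*for all $\mathcal A\in\mathcal C$ and all finite $X\subseteq A^{|\bar x|}$. In particular, $\operatorname{herdisc}_\varphi(\mathcal A)=O(|A|^\varepsilon)$ on the finite members of $\mathcal C$, for every $\varepsilon>0$.*

Adding unary relations preserves monadic dependence, so both theorems also hold for arbitrary colourings of the structures. Theorem 2 cannot be improved in either of the following directions.

- (i) If a hereditary class of finite structures is not monadically dependent, then some formula has hereditary discrepancy $|A|^{\Omega(1)}$ on colourings of arbitrarily large members (Proposition 16). For subgraph-closed graph classes, subpolynomial discrepancy therefore characterises nowhere denseness.
- (ii) For every subpolynomial function $g$, there is a nowhere dense class on which already the edge formula has discrepancy above $g(n)$ for infinitely many $n$ (Proposition 17).

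Theorem 1 also gives $\delta$-approximations of size $\delta^{-1-o(1)}$ (Corollary 14) and almost-linear Zarankiewicz bounds for definable hypergraphs (Corollary 15). Bounds of the latter kind are known for semilinear relations [5] and for one-based theories [14].

In a different direction, monadically dependent graph classes were recently shown to have almost bounded merge-width [16] and fixed-parameter tractable first-order model checking [17]. We use neither result.

Section 2 fixes notation and collects the results that we cite. Section 3 states our tools and combines them into a proof of Theorem 1. Section 4 derives Theorem 2, the corollaries, and the lower bounds. The tools are proved in Sections 5 and 6, and Section 7 lists open questions.

## 2 Preliminaries

We write $[n]:=\{1,\dots,n\}$, and logarithms are binary.

**Structures and Formulae.** Signatures are finite and relational, and formulae are first-order. Structures $\mathcal A,\mathcal N,\mathcal M$ have universes $A,N,M$ and may be infinite. In a formula $\varphi(\bar x;\bar y)$, we assume that both tuples are non-empty, as our theorems are trivial otherwise. A class is *hereditary* if it is closed under induced substructures.

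For tuples $\bar u,\bar v$ of equal length in a structure, $\bar u\equiv_n\bar v$ means that they satisfy the same formulae of quantifier rank at most $n$. Fix the signature, $n$, and the length of the tuples. Then there are finitely many formulae, the *rank-$n$ types*, that define the classes of $\equiv_n$ in every structure. In particular, $\equiv_n$ is itself definable.

**Rectangles.** A *rectangle partition* of a set of pairs is a partition of it into rectangles. We use two immediate properties of overlap.

- **(O1)** Take a family of rectangles with overlap at most $D$, and replace every member by a family of its subrectangles with overlap at most $D'$. The result has overlap at most $DD'$. In particular, this bounds the overlap of the common refinement of two rectangle partitions.
- **(O2)** Let $f\colon X\to U$ and $g\colon Y\to U$ be maps, and let $X'\times Y'$ range over a rectangle partition of $U\times U$. The non-empty sets $f^{-1}(X')\times g^{-1}(Y')$ form a rectangle partition of $X\times Y$ whose overlap is no larger.

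The *columns* of $\varphi(\bar x;\bar y)$ on $X\times Y$ are the distinct sets $\varphi(X,\bar b)$ with $\bar b\in Y$. Passing to a subrectangle does not increase their number.

**Set Systems.** The *VC dimension* of a family $\mathcal S$ of sets is the supremum of the sizes of finite sets $Z$ such that $\{S\cap Z:S\in\mathcal S\}$ contains all subsets of $Z$. The VC dimension of $\varphi(\bar x;\bar y)$ in $\mathcal A$ is that of the family of all sets $\varphi(A^{|\bar x|},\bar b)$.

**Theorem 3** (see [25]). *For every $d\ge1$, there is an integer $c_d$ such that the following holds for every family $\mathcal S$ of VC dimension at most $d$ on a finite non-empty set $X$.*

- *(a) (Sauer–Shelah) $|\mathcal S|\le(|X|+1)^d$.*
- *(b) (Nets [23]) Some subset of $X$ of size at most $c_d$ meets every $S\in\mathcal S$ with $|S|>|X|/2$.*
- *(c) (Packing [22]) If $0<\delta\le1$ and any two members of $\mathcal S$ have a symmetric difference of size greater than $\delta|X|$, then $|\mathcal S|\le c_d\,\delta^{-d}$.*

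**Theorem 4** ([29, 13]). *For all reals $c>0$ and $d>1$, there is a $c'$ with the following property. Let $\mathcal S$ be a family of at most $m$ subsets of a set $X$ with $1\le|X|\le m$. Suppose that, for all $j\ge1$, the Venn diagram of any $j$ members of $\mathcal S$ has at most $c\,j^d$ non-empty cells. Then $X$ has a linear order in which every member of $\mathcal S$ is a union of at most $c'm^{1-1/d}\log(2m)$ intervals.*

**Monadically Dependent Classes.** A *colouring* of a structure is an expansion by finitely many unary relations. For a class $\mathcal C$ of $\sigma$-structures, let $\mathcal C_p$ be the class of all colourings of its members by $p$ fixed new symbols. Let $\operatorname{Th}(\mathcal C)$ be the set of sentences that hold throughout $\mathcal C$.

The class $\mathcal C$ is *monadically dependent* if every formula has finite VC dimension in every colouring of every model of $\operatorname{Th}(\mathcal C)$. In this case, every $\mathcal C_p$ is monadically dependent as well. An ultraproduct of members of $\mathcal C_p$ is a colouring of a model of $\operatorname{Th}(\mathcal C)$. Hence:

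- **(VC)** For every $p$, every formula has uniformly bounded VC dimension on $\mathcal C_p$.

We say that $\mathcal C$ *transduces* a class $\mathcal D$ of finite graphs if there are $p$ and a symmetric formula $\theta(x,y)$ such that every graph in $\mathcal D$ is an induced subgraph of the graph defined by $\theta$ on some member of $\mathcal C_p$. Transductions compose. By (VC), a monadically dependent class does not transduce all finite graphs. For classes of finite structures, the converse holds too ([3], [10, Proposition 4.9]; see also [18, Section 2]). Nowhere dense graph classes are monadically dependent, and a subgraph-closed graph class is monadically dependent only if it is nowhere dense [1, 10].

**Theorem 5** ([15, Theorem 2]; see also [18]). *Let $\mathcal D$ be a class of finite graphs that does not transduce all finite graphs, and let $\varepsilon>0$. There is a $c$ such that, for every $G\in\mathcal D$ and every non-empty $Z\subseteq V(G)$, the vertices of $G$ have at most $c\,|Z|^{1+\varepsilon}$ distinct neighbourhoods in $Z$.*

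**Finite Satisfiability.** Let $\mathcal M$ be an elementary extension of $\mathcal N$. For $B\subseteq M$, the *type* $\operatorname{tp}(\bar a/B)$ is the set of formulae with parameters in $B$ that $\bar a$ satisfies in $\mathcal M$. We write $\bar a\equiv_B\bar a'$ if the two types over $B$ agree. A set of formulae is *finitely satisfiable in $N$* if each of its finite subsets is satisfied by a tuple over $N$. Juxtaposition denotes union, and we identify a tuple with its set of entries where convenient.

**Theorem 6 (Dichotomy,** [28], [9, Theorem 1.1]**).** *Let $\mathcal C$ be monadically dependent, let $\mathcal N\models\operatorname{Th}(\mathcal C)$, and let $\mathcal M$ be an elementary extension of $\mathcal N$. Let $\bar a,\bar b$ be tuples over $M$, and let $d\in M$. If $\operatorname{tp}(\bar a/N\bar b)$ is finitely satisfiable in $N$, then so is at least one of $\operatorname{tp}(\bar ad/N\bar b)$ and $\operatorname{tp}(\bar a/N\bar bd)$.*

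Given such an $\mathcal N$, we always choose $\mathcal M$ to be $\lambda$-saturated for some $\lambda>2^{|N|+\aleph_0}$. We also fix a set $F$ with $N\subseteq F\subseteq M$ and $|F|<\lambda$ that realises every type of a finite tuple over $N$. For finite $X,Y\subseteq M$, we write
$$X\downarrow Y$$
if every formula with parameters in $FY$ that is satisfied by a tuple over $X$ is also satisfied by a tuple over $N$. This relation need not be symmetric. It passes to subsets of $X$ and $Y$, and it depends only on the joint type of $X$ and $Y$ over $F$.

**Lemma 7** (see [28, 9]). *In this setting, the following holds for all finite $X,Y\subseteq M$.*

- *(a) If a set of formulae over $FY$ in the variables $\bar x$ is finitely satisfiable in $N$, then it is satisfied by a tuple $\bar a$ with $\bar a\downarrow Y$.*
- *(b) If $X\downarrow Y$, and $\bar b,\bar b'$ are tuples over $FY$ with $\bar b\equiv_N\bar b'$, then $\bar b\equiv_{NX}\bar b'$.*
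- *(c) If $X\downarrow Y$ and $d\in M$, then $Xd\downarrow Y$ or $X\downarrow Yd$.*
- *(d) If $X,Y$ are non-empty and $a\downarrow b$ for all $a\in X$ and $b\in Y$, then $X\downarrow Y$.*

Appendix A derives Lemma 7 from Theorem 6.

## 3 Rectangle Partitions on Monadically Dependent Classes

Throughout Sections 3, 5, and 6, $\mathcal C$ is a monadically dependent class of $\sigma$-structures, and all constants may depend on it.

Let $\psi(x,y;\bar w)$ be a $\sigma$-formula in which $x$ and $y$ are single variables and $\bar w$ may be empty. A rectangle $X\times Y\subseteq A\times A$ is *$(\psi,t)$-separated* if, for every $\bar d\in A^{|\bar w|}$, the formula $\psi(x,y;\bar d)$ has at most $t$ columns on $X\times Y$. Note that $\bar d$ ranges over the whole structure. Subrectangles of a $(\psi,t)$-separated rectangle are $(\psi,t)$-separated.

We deduce Theorem 1 from the following statement about pairs of single elements.

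**Theorem 8 (Pair Decomposition).** *For every formula $\psi(x,y;\bar w)$, there is a number $t_\psi$ such that the following holds. For every $\varepsilon>0$, there is a $c$ such that, for every $\mathcal A\in\mathcal C$ and every finite non-empty $U\subseteq A$, the set $U\times U$ has a partition into $(\psi,t_\psi)$-separated rectangles with overlap at most $c\,|U|^\varepsilon$.*

We first present the tools. The starting point is the case of two variables, which follows from Theorems 4 and 5 by the interval argument of [13, 12]. We need a bound for every single element, so we include the proof in Section 6.

**Lemma 9.** *For every $p$, every formula $\rho(x,y)$ over the signature of $\mathcal C_p$, and every $\eta>0$, there is a $c$ such that the following holds. For all $\mathcal A\in\mathcal C_p$, $m\ge1$, and $X,Y\subseteq A$ of size at most $m$, the set $\{(a,b)\in X\times Y:\mathcal A\models\rho(a,b)\}$ has a rectangle partition with overlap at most $c\,m^\eta$.*

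To apply Lemma 9, we need a condition on individual pairs that forces a rectangle to be separated. Fix $\psi(x,y;\bar w)$. For $n\ge1$ and $\bar z=(z_1,\dots,z_n)$, the *conflict formula* $\kappa_n(x,y;\bar z)$ is
$$\exists y'\,\exists\bar w\,\Bigl((x,y,\bar z)\equiv_n(x,y',\bar z)\ \wedge\ (y,\bar w,\bar z)\equiv_n(y',\bar w,\bar z)\ \wedge\ \neg\bigl(\psi(x,y;\bar w)\leftrightarrow\psi(x,y';\bar w)\bigr)\Bigr).$$
It says that $x$ and $\bar w$ together distinguish $y$ from some $y'$, although neither does so separately at rank $n$, even with the help of $\bar z$. Raising the rank and adding parameters can only remove conflicts. That is, if $j\le n$ and every entry of the $j$-tuple $\bar s'$ occurs in the $n$-tuple $\bar s$, then
$$\kappa_n(a,b;\bar s)\quad\text{implies}\quad\kappa_j(a,b;\bar s').\tag{1}$$

**Lemma 10.** *Let $t$ be the number of rank-$n$ types of tuples of length $1+|\bar w|+n$, and let $\bar s\in A^n$. Suppose that $\neg\kappa_n(a,b;\bar s)$ holds for all pairs $(a,b)$ of a rectangle $X\times Y$, and that all the tuples $(a,b,\bar s)$ have the same rank-$n$ type. Then $X\times Y$ is $(\psi,t)$-separated.*

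*Proof.* Fix $\bar d$, and let $b,b'\in Y$ satisfy $(b,\bar d,\bar s)\equiv_n(b',\bar d,\bar s)$. If $\psi(a,b;\bar d)$ and $\psi(a,b';\bar d)$ differed for some $a\in X$, then $b'$ and $\bar d$ would witness $\kappa_n(a,b;\bar s)$. Hence, the column of $b$ is determined by the rank-$n$ type of $(b,\bar d,\bar s)$. ∎

The central tool says that boundedly many parameters remove half of the possible conflicts of every element.

**Lemma 11 (Halving).** *For every $\psi(x,y;\bar w)$, there is an $n\ge1$ such that, for every $\mathcal A\in\mathcal C$ and every finite $X\subseteq A$, some $\bar s\in A^n$ satisfies*
$$|\{a\in X:\mathcal A\models\kappa_n(a,b;\bar s)\}|\le|X|/2\qquad\text{for all }b\in A.$$

For this $n$ and a set $S\subseteq A$, we say that $a$ is in *$S$-conflict* with $b$ if $\kappa_n(a,b;\bar s)$ holds for all $\bar s\in S^n$. When $S$ is named by a unary symbol, this relation is defined by one fixed formula, however large $S$ is. This uniformity gives the following polynomial version of Lemma 11. Both statements are proved in Section 5.

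**Corollary 12.** *For $\psi$ and $n$ as in Lemma 11, there is a constant $e\ge1$ such that the following holds. For every $\mathcal A\in\mathcal C$, every finite non-empty $X\subseteq A$, and every real $L\ge2$, there is a set $S\subseteq A$ with $|S|\le L^e$ such that, for every $b\in A$, at most $|X|/L$ elements of $X$ are in $S$-conflict with $b$.*

The last tool, proved in Section 6, takes us from elements to tuples.

**Lemma 13.** *Let a number $t_\psi$ be given for every $\sigma$-formula $\psi(x,y;\bar w)$. For every formula $\varphi(x_1,\dots,x_k;y_1,\dots,y_\ell)$, there are a finite non-empty set $\Psi$ of such formulae and a number $t$ with the following property. Let $\mathcal A\in\mathcal C$, and let $X_1,\dots,X_k,Y_1,\dots,Y_\ell\subseteq A$ be non-empty. If $X_i\times Y_j$ is $(\psi,t_\psi)$-separated for all $i\in[k]$, $j\in[\ell]$, and $\psi\in\Psi$, then $\varphi$ has at most $t$ columns on $(\prod_iX_i)\times(\prod_jY_j)$.*

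We now combine the first four tools.

*Proof of Theorem 8.* Take $n$ from Lemma 11 and $e$ from Corollary 12. Let $t_\psi$ be the number $t$ from Lemma 10, and let $T$ be the set of rank-$n$ types of $(n+2)$-tuples. None of these depends on $\varepsilon$. Given $\varepsilon$, $\mathcal A$, and $U$, put
$$m:=|U|,\qquad h:=\lceil 2en/\varepsilon\rceil,\qquad L:=\max(2,m^{1/h}),\qquad \eta:=\frac{\varepsilon}{2(h+1)}.$$

Consider a rectangle $X\times Y\subseteq U\times U$. Let $S$ be the set that Corollary 12 provides for $X$ and $L$. Order $S$ arbitrarily and $S^n$ lexicographically. We partition $X\times Y$ into the following sets, some of which may be empty.

- $R_\infty$ consists of the pairs $(a,b)$ such that $a$ is in $S$-conflict with $b$.
- For $\bar s\in S^n$ and $\tau\in T$, the set $R_{\bar s,\tau}$ consists of the pairs $(a,b)$ such that $\bar s$ is the first tuple in $S^n$ with $\neg\kappa_n(a,b;\bar s)$, and $(a,b,\bar s)$ has type $\tau$.

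**Claim.** *There is a constant $c_0\ge1$, depending only on $\mathcal C$, $\psi$, and $\eta$, such that each of these sets has a rectangle partition with overlap at most $D:=c_0m^\eta$.*

*Proof of the claim.* Interpret a unary symbol $P$ as $S$. Within $X\times Y$, the set $R_\infty$ is defined by
$$\forall\bar z\,\Bigl(\bigwedge_iP(z_i)\to\kappa_n(x,y;\bar z)\Bigr).$$
For $R_{\bar s,\tau}$, we also interpret $P_i$ as $\{s_i\}$ and $Q_i$ as $\{s\in S:s<s_i\}$, for all $i\in[n]$. Then $R_{\bar s,\tau}$ is defined within $X\times Y$ by the conjunction of
$$\exists\bar z\,\Bigl(\bigwedge_iP_i(z_i)\wedge\neg\kappa_n(x,y;\bar z)\wedge\tau(x,y,\bar z)\Bigr)$$
and
$$\forall\bar z\,\Bigl(\Bigl[\bigwedge_iP(z_i)\wedge\bigvee_i\bigl(Q_i(z_i)\wedge\bigwedge_{j<i}P_j(z_j)\bigr)\Bigr]\to\kappa_n(x,y;\bar z)\Bigr).$$
The colourings vary with $S$ and $\bar s$, but only $|T|+1$ formulae occur. We apply Lemma 9 to each of them, with $p=2n+1$, and take the largest constant. ◁

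We build a rooted tree whose nodes are rectangles, each marked *active* or *final*. The root is $U\times U$ and is active. For an active node $X\times Y$, we form the partitions from the claim. The rectangles that partition $R_\infty$ become its active children. The rectangles that partition the sets $R_{\bar s,\tau}$ become its final children. Final nodes have no children.

Let $X'\times Y'$ be an active child of $X\times Y$, and let $b\in Y'$. Every element of $X'$ is in $S$-conflict with $b$, so $|X'|\le|X|/L$. Thus, an active node at depth $i$ can exist only if $L^i\le m$, which forces $i\le h$. The tree is therefore finite. Since every active node is partitioned by its children, the final nodes partition $U\times U$. They are $(\psi,t_\psi)$-separated by Lemma 10.

Finally, we bound the overlap. By (O1), the active nodes at depth $i$ have overlap at most $D^i$. The final children of one active node have overlap at most $|S|^n|T|D\le L^{en}|T|D$. Hence, all final nodes together have overlap at most
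$$\sum_{i=0}^hD^i\cdot L^{en}|T|D\ \le\ (h+1)\,|T|\,L^{en}D^{h+1}.$$
We have $L^{en}\le2^{en}m^{\varepsilon/2}$ and $D^{h+1}=c_0^{h+1}m^{\varepsilon/2}$, so this is $O(m^\varepsilon)$. ∎

Together with Lemma 13, this gives the decomposition for all formulae.

*Proof of Theorem 1.* Let $k:=|\bar x|$ and $\ell:=|\bar y|$. Apply Lemma 13 to $\varphi$ and the numbers $t_\psi$ from Theorem 8, obtaining $\Psi$ and $t$. Let $d\ge1$ bound the VC dimension of $\varphi$ on $\mathcal C$, and put $\eta:=\varepsilon/(dk\ell|\Psi|)$.

Let $\mathcal A$ and $X\ne\emptyset$ be given. Choose a set $Y\subseteq A^\ell$ that contains exactly one tuple for each column of $\varphi$ on $X\times A^\ell$. Let $U$ be the set of all entries of tuples in $X$ or $Y$. By Theorem 3(a), we have $|U|=O(|X|^d)$.

For each $\psi\in\Psi$, Theorem 8 gives a partition $\mathcal P_\psi$ of $U\times U$ into $(\psi,t_\psi)$-separated rectangles with overlap $O(|U|^\eta)$. For all $i\in[k]$ and $j\in[\ell]$, pull $\mathcal P_\psi$ back to $X\times Y$ along the projections $\bar a\mapsto a_i$ and $\bar b\mapsto b_j$. Let $\mathcal P$ be the common refinement of these $k\ell|\Psi|$ partitions. By (O1) and (O2), its overlap is
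$$O\bigl(|U|^{\eta k\ell|\Psi|}\bigr)=O(|X|^\varepsilon).$$

Let $X'\times Y'\in\mathcal P$, and let $X'_i$ and $Y'_j$ be the coordinate projections of $X'$ and $Y'$. For every $\psi\in\Psi$, each $X'_i\times Y'_j$ lies inside a member of $\mathcal P_\psi$ and is thus $(\psi,t_\psi)$-separated. By Lemma 13, $\varphi$ has at most $t$ columns on $(\prod_iX'_i)\times(\prod_jY'_j)$, and hence on $X'\times Y'$. We replace $X'\times Y'$ by the at most $t$ rectangles
$$Z\times\{\bar b\in Y':\varphi(X',\bar b)=Z\},$$
where $Z$ ranges over the non-empty columns. The resulting rectangles partition the set of pairs in $X\times Y$ that satisfy $\varphi$, and their overlap is $O(|X|^\varepsilon)$.

Lastly, in every rectangle, replace each $\bar b\in Y$ by all $\bar b'\in A^\ell$ with $\varphi(X,\bar b')=\varphi(X,\bar b)$. This leaves the overlap unchanged and gives the required partition. ∎

## 4 Discrepancy, Approximations, and Lower Bounds

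We begin with the upper bound on the discrepancy. For $\chi\colon X\to\{-1,1\}$ and $Z\subseteq X$, let $\chi(Z):=\sum_{z\in Z}\chi(z)$. The Beck–Fiala theorem [6] states that a set system in which every element lies in at most $D\ge 1$ sets has discrepancy less than $2D$.

*Proof of Theorem 2.* Theorem 1, applied with $\varepsilon/2$, gives a rectangle partition with overlap $D=O(|X|^{\varepsilon/2})$. Consider the set system that consists of $X$ and the first factors of the rectangles. Every element lies in at most $D+1$ of these sets. Hence, there is a $\chi$ with $|\chi(Z)|\le2(D+1)$ for each such set $Z$.

For every $\bar b$, the set $\varphi(X,\bar b)$ is the disjoint union of the first factors of the at most $D$ rectangles whose second factor contains $\bar b$. Therefore,
$$|\chi(\varphi(X,\bar b))|\le2D(D+1)=O(|X|^\varepsilon).$$
The bound in terms of $|A|$ follows from $|X|\le|A|^{|\bar x|}$ by using $\varepsilon/|\bar x|$ in place of $\varepsilon$. ∎

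For fixed $\varphi$ and finite $\mathcal A$, the set system can be listed in polynomial time. Bansal's algorithm [4] loses only a logarithmic factor against the hereditary discrepancy. It therefore finds signs with discrepancy $O(|A|^\varepsilon)$ in randomised polynomial time.

Next, repeated halving as in [26] yields small samples.

**Corollary 14.** *Let $\mathcal C$ be monadically dependent, let $\varphi(\bar x;\bar y)$ be a formula, and let $\gamma>0$. There is a $c$ such that, for all $\mathcal A\in\mathcal C$, all finite non-empty $X\subseteq A^{|\bar x|}$, and all $\delta\in(0,1)$, some non-empty $Z\subseteq X$ with $|Z|\le c\,\delta^{-1-\gamma}$ satisfies*
$$\left|\frac{|\varphi(Z,\bar b)|}{|Z|}-\frac{|\varphi(X,\bar b)|}{|X|}\right|\le\delta\qquad\text{for all }\bar b.$$

*Proof.* Put $\varepsilon:=\gamma/(1+\gamma)$. For a set $Z$ of size $m$, the preceding proof gives a $\chi$ such that $|\chi(Z)|$ and all $|\chi(\varphi(Z,\bar b))|$ are at most $\Delta:=c_1m^\varepsilon$. Suppose that $\Delta\le m/2$. Then $Z':=\chi^{-1}(1)$ has between $m/4$ and $3m/4$ elements. Passing from $Z$ to $Z'$ changes each of the relative frequencies above by at most $2\Delta/(m-\Delta)\le4c_1m^{\varepsilon-1}$.

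Start with $X$, and repeat this step while the size exceeds $m_0:=c\,\delta^{-1-\gamma}$. For large $c$, the condition $\Delta\le m/2$ holds in every step. The sizes decrease geometrically, so the total error is $O(m_0^{\varepsilon-1})=O(c^{\varepsilon-1}\delta)$. This is at most $\delta$ for large $c$. ∎

The following corollary uses the rectangles directly.

**Corollary 15.** *Let $\mathcal C$ be monadically dependent, let $\varphi(\bar x_1;\dots;\bar x_r)$ be a formula, let $t\ge1$, and let $\varepsilon>0$. There is a $c$ such that the following holds for all $\mathcal A\in\mathcal C$ and all sets $X_i\subseteq A^{|\bar x_i|}$ of size at most $m$. If there are no $t$-element sets $Z_i\subseteq X_i$ such that $\varphi$ holds on all of $\prod_iZ_i$, then $\varphi$ holds for at most $c\,m^{r-1+\varepsilon}$ members of $\prod_iX_i$.*

*Proof.* We use induction on $r$, for all classes and formulae at once. For $r=1$, fewer than $t$ tuples satisfy $\varphi$.

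For $r\ge2$, apply Theorem 1 to $X_1$, with $\bar x_2,\dots,\bar x_r$ on the second side, and restrict the rectangles to $\prod_iX_i$. The resulting rectangles $X'\times W$ satisfy $\sum|X'|=O(m^{1+\varepsilon/2})$ and $\sum|W|=O(m^{r-1+\varepsilon/2})$. Those with $|X'|<t$ contribute at most $t\sum|W|$ tuples.

If $X'$ contains distinct $\bar a_1,\dots,\bar a_t$, then all members of $W$ satisfy $\bigwedge_{j\in[t]}\varphi(\bar a_j;\bar x_2;\dots;\bar x_r)$. This relation meets the hypothesis on $X_2\times\dots\times X_r$. It is defined by a fixed formula on $\mathcal C_{t|\bar x_1|}$, where the colours name the entries of the $\bar a_j$. By induction, $|W|=O(m^{r-2+\varepsilon/2})$. These rectangles thus contribute $O(m^{r-2+\varepsilon/2})\cdot\sum|X'|=O(m^{r-1+\varepsilon})$ tuples. ∎

We close the section with the two lower bounds.

**Proposition 16.** *Let $\mathcal C$ be a hereditary class of finite structures that is not monadically dependent. There are $p$, a formula $\varphi(x;y)$, a $\gamma>0$, and arbitrarily large $\mathcal A\in\mathcal C_p$ with $\operatorname{herdisc}_\varphi(\mathcal A)\ge|A|^\gamma$.*

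*Proof.* Let $m\ge2$ be a power of two. The positive entries of the Sylvester–Hadamard matrix describe $m$ subsets of an $m$-element set with discrepancy $\Omega(\sqrt m)$; see [25]. Since $\mathcal C$ transduces all finite graphs, a fixed formula $\theta(x,y)$ defines the incidence relation of this system between two $m$-element sets $X,Y$ in some colouring $\mathcal B$ of a member of $\mathcal C$. We shrink $\mathcal B$ to polynomial size by the standard method of collecting witnesses.

Write $\theta$ in prenex form with quantified variables $z_1,\dots,z_q$. Let $\theta_i(x,y,z_1,\dots,z_i)$ be the formula that remains after deleting the first $i$ quantifiers. Put $T_0:=X\cup Y$. To obtain $T_i$ from $T_{i-1}$, consider every $\bar u\in T_{i-1}^{\,i+1}$. If $z_i$ is existential, add one $v$ with $\theta_i(\bar u,v)$, provided that there is one. If $z_i$ is universal, do the same for $\neg\theta_i(\bar u,v)$. Then $|T_q|\le m^{c}$ for a constant $c$ that depends only on $q$.

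Let $\mathcal A$ be the substructure of $\mathcal B$ induced on $T_q$, additionally coloured by $T_1,\dots,T_q$. It is a colouring of a member of $\mathcal C$, because $\mathcal C$ is hereditary. Let $\varphi$ be $\theta$ with each $z_i$ restricted to $T_i$. By downward induction on $i$, the restricted version of $\theta_i$ in $\mathcal A$ agrees with $\theta_i$ in $\mathcal B$ on all tuples over $T_i$. So $\varphi$ agrees with $\theta$ on $X\times Y$, and
$$\operatorname{disc}_\varphi(\mathcal A,X)=\Omega(\sqrt m)=\Omega\bigl(|A|^{1/(2c)}\bigr).$$
Any positive $\gamma<1/(2c)$ works. ∎

**Proposition 17.** *Let $g\colon\mathbb N\to\mathbb N$ satisfy $g(n)=O(n^\varepsilon)$ for all $\varepsilon>0$. Some subgraph-closed nowhere dense class contains arbitrarily large graphs $G$ with $\operatorname{herdisc}_{E(x;y)}(G)>g(|V(G)|)$.*

*Proof.* Let $r\ge3$ and $d\ge81$. By [19], there is a $d$-regular graph of girth greater than $r$ with $n\le d^{2r}$ vertices. Its bipartite double cover has parts $V_1,V_2$ of size $n$, is $d$-regular, and has girth greater than $r$. Keep each edge of the double cover independently with probability $1/2$.

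Fix $\chi\colon V_1\to\{-1,1\}$. The sums of $\chi$ over the neighbourhoods of the vertices in $V_2$ are independent. Each is a shifted binomial variable, so it takes any given value with probability at most $1/\sqrt d$. Its absolute value is thus at most $\sqrt d/9$ with probability at most $2/9+1/\sqrt d\le1/3$. Since $2^n3^{-n}<1$, some outcome $G_r$ has discrepancy greater than $\sqrt d/9$ on $V_1$. For $d$ large in terms of $r$, this exceeds $g(2n)$.

Take the class of all subgraphs of $G_3,G_4,\dots$. The girth of $G_r$ tends to infinity. Hence, for every $s$, only finitely many graphs in the class contain a triangle with each edge subdivided at most $s$ times. The cliques that occur with such subdivisions therefore have bounded size, which means that the class is nowhere dense. ∎

## 5 Proof of Lemma 11 and Corollary 12

*Proof of Lemma 11.* Suppose that the lemma fails for $\psi$. Then, for every $n\ge1$, there are $\mathcal A_n\in\mathcal C$ and a finite non-empty $X_n\subseteq A_n$ such that
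$$\text{for every }\bar s\in A_n^n\text{ there is a }b\in A_n\text{ with }|\{a\in X_n:\kappa_n(a,b;\bar s)\}|>|X_n|/2.\tag{2}$$
We will find elements $a\downarrow b$ that are in conflict over all parameters from $F$, and then show that no such pair exists.

*Step 1: Nets.* By (VC), each formula $\kappa_j$, viewed as defining sets of values for $x$, has bounded VC dimension on $\mathcal C$. By Theorem 3(b), there are tuples $\bar c_{j,n}$ over $X_n$, of a length that depends only on $j$, with the following property. Every set $\{a\in X_n:\kappa_j(a,b;\bar s)\}$ with more than $|X_n|/2$ elements contains an entry of $\bar c_{j,n}$.

Let $\mathcal N$ be an ultraproduct of the $\mathcal A_n$ with respect to a non-principal ultrafilter. Let $\bar c_j$ be the tuple over $N$ represented by $(\bar c_{j,n})_n$. We have $\mathcal N\models\operatorname{Th}(\mathcal C)$, and we choose $\mathcal M$ and $F$ as in Section 2.

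*Step 2: The element $b$.* Let $j_1,\dots,j_q\ge1$ and $n\ge j_1+\dots+j_q$. Given tuples $\bar s_i\in A_n^{j_i}$ for $i\in[q]$, choose an $\bar s\in A_n^n$ that contains all their entries, and take $b$ from (2). By (1), each set $\{a\in X_n:\kappa_{j_i}(a,b;\bar s_i)\}$ has more than $|X_n|/2$ elements. It therefore contains an entry of $\bar c_{j_i,n}$. By Łoś's theorem, $\mathcal N$ satisfies
$$\forall\bar z_1\cdots\forall\bar z_q\ \exists y\ \bigwedge_{i\in[q]}\ \bigvee_{c\in\bar c_{j_i}}\kappa_{j_i}(c,y;\bar z_i),$$
and so does $\mathcal M$. This holds for all choices of $j_1,\dots,j_q$. By saturation, there is a single $b\in M$ such that, for all $j\ge1$ and $\bar s\in F^j$, some entry $c$ of $\bar c_j$ satisfies $\kappa_j(c,b;\bar s)$.

*Step 3: The element $a$.* Let
$$\Pi(x):=\{\kappa_j(x,b;\bar s):j\ge1,\ \bar s\in F^j\}.$$
By Step 2, each member of $\Pi$ is satisfied by an element of $N$. By (1), every finite subset of $\Pi$ is implied by a single member. So $\Pi$ is finitely satisfiable in $N$. By Lemma 7(a), it is satisfied by some $a$ with $a\downarrow b$.

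*Step 4: The contradiction.* Consider the following conditions on an element $b'$ and a tuple $\bar d$:
$$(a,b)\equiv_F(a,b'),\qquad(b,\bar d)\equiv_F(b',\bar d),\qquad\neg\bigl(\psi(a,b;\bar d)\leftrightarrow\psi(a,b';\bar d)\bigr).\tag{3}$$
They are expressed by a set of formulae over $Fab$. Every finite part of this set involves only finitely many parameters from $F$ and a bounded quantifier rank. It is therefore satisfied by the witnesses of $\kappa_j(a,b;\bar s)$ for a suitable $j$ and $\bar s\in F^j$. By saturation, there are $b'$ and $\bar d$ in $M$ that satisfy (3).

The first condition and $a\downarrow b$ give $a\downarrow b'$. By Lemma 7(d), we obtain $a\downarrow bb'$. Now apply Lemma 7(c) to the entries of $\bar d$, one after the other. This splits $\bar d$ into subtuples $\bar d_1$ and $\bar d_2$ with
$$a\bar d_1\downarrow bb'\bar d_2.$$
The second condition in (3) implies $(b,\bar d_2)\equiv_N(b',\bar d_2)$. By Lemma 7(b), these two tuples have the same type over $Na\bar d_1$. Thus, $\psi(a,b;\bar d)$ and $\psi(a,b';\bar d)$ have the same truth value, contrary to the third condition. ∎

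*Proof of Corollary 12.* For $S\subseteq A$ and $b\in A$, let $K_S(b)$ be the set of elements of $X$ that are in $S$-conflict with $b$. These sets can only shrink as $S$ grows. Since $S$-conflict is defined by a fixed formula on $\mathcal C_1$, property (VC) gives a bound $d\ge1$ on the VC dimension of $\{K_S(b):b\in A\}$ that is independent of $\mathcal A$, $X$, and $S$.

Suppose that $1/L<\omega\le1$ and $|K_S(b)|\le\omega|X|$ for all $b$. We show how to lower $\omega$ to $3\omega/4$. Choose a maximal subfamily $\mathcal K$ of $\{K_S(b):b\in A\}$ in which any two members have a symmetric difference of size greater than $\omega|X|/4$. By Theorem 3(c), we have $|\mathcal K|\le c_d(4L)^d$. For each $K\in\mathcal K$, let $\bar s_K$ be the tuple that Lemma 11 provides for the set $K$. Obtain $S'$ from $S$ by adding the entries of all the tuples $\bar s_K$.

Let $b\in A$. By maximality, some $K\in\mathcal K$ satisfies $|K_S(b)\setminus K|\le\omega|X|/4$. Moreover,
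$$K_{S'}(b)\subseteq\bigl(K_S(b)\setminus K\bigr)\cup\{a\in K:\kappa_n(a,b;\bar s_K)\}.$$
Hence, $|K_{S'}(b)|\le\omega|X|/4+|K|/2\le3\omega|X|/4$.

Start with $S=\emptyset$ and $\omega=1$. After at most $\lceil\log_{4/3}L\rceil$ rounds, we have $\omega\le1/L$ and
$$|S|\le n\,c_d\,(4L)^d\,\lceil\log_{4/3}L\rceil.$$
As $L\ge2$, this is at most $L^e$ for a constant $e$ that depends only on $n$ and $d$. ∎

## 6 Proof of Lemmas 9 and 13

*Proof of Lemma 9.* We may assume that $X\neq\emptyset$. For a non-empty $Z\subseteq Y$, consider the graph on $X\cup Z$ that joins $a\in X\setminus Z$ to $b\in Z$ whenever $\rho(a,b)$ holds. The class of all these graphs, over all choices of $\mathcal A$, $X$, $Y$, and $Z$, is transduced by $\mathcal C$ with one further colour for $Z$. It therefore does not transduce all finite graphs.

By Theorem 5, the elements of $X\setminus Z$ have $O(|Z|^{1+\eta/2})$ distinct neighbourhoods in $Z$. The elements of $X\cap Z$ account for at most $|Z|$ further cells in the Venn diagram of the sets $\rho(X,b)$ with $b\in Z$. So this diagram has $O(|Z|^{1+\eta/2})$ non-empty cells.

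Apply Theorem 4 with $d=1+\eta/2$, and note that $1-1/d\le\eta/2$. We obtain a linear order on $X$ in which every set $\rho(X,b)$ with $b\in Y$ is a union of $O(m^{\eta/2}\log(2m))$ intervals.

Place $X$, in this order, at the leaves of a binary tree of height at most $\lceil\log m\rceil$. A *block* is the set of leaves below a node. Every set $\rho(X,b)$ is the disjoint union of the maximal blocks that it contains. Each of its maximal intervals contributes at most two such blocks per level. Hence, the non-empty sets
$$I\times\{b\in Y: I\text{ is a maximal block contained in }\rho(X,b)\},$$
where $I$ ranges over the blocks, partition the pairs that satisfy $\rho$. Each $a\in X$ lies in $O(\log(2m))$ first factors. Each $b\in Y$ lies in $O(m^{\eta/2}\log^2(2m))$ second factors. Both numbers are $O(m^\eta)$. ∎

*Proof of Lemma 13.* Let $\psi_1,\psi_2,\dots$ enumerate the $\sigma$-formulae $\psi(x,y;\bar w)$, and suppose that the lemma fails for $\varphi$. For each $n$, take a counterexample for $\Psi=\{\psi_1,\dots,\psi_n\}$ and $t=n$. Name its sets $X_i$ and $Y_j$ by new unary symbols $P_i$ and $Q_j$.

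Let $\mathcal N^+$ be an ultraproduct of these coloured structures with respect to a non-principal ultrafilter. Let $\mathcal M^+$ be a $\lambda$-saturated elementary extension, for some $\lambda>2^{|N|+\aleph_0}$. We use $F$, $\downarrow$, and $\equiv$ for the $\sigma$-reducts $\mathcal N$ and $\mathcal M$, as in Section 2.

Being $(\psi,t_\psi)$-separated and having more than $n$ columns are first-order properties of the named sets. So both $\mathcal N^+$ and $\mathcal M^+$ have the following properties.

- (i) Every $P_i\times Q_j$ is $(\psi,t_\psi)$-separated, for every $\sigma$-formula $\psi(x,y;\bar w)$.
- (ii) The formula $\varphi$ has infinitely many columns on $(\prod_iP_i)\times(\prod_jQ_j)$.

Let $E$ be the set of triples $(\bar a,\bar b,\bar b')$ over $N$ such that $\bar a\in\prod_iP_i$ and $\bar b,\bar b'\in\prod_jQ_j$, and $\varphi(\bar a;\bar b)$ and $\varphi(\bar a;\bar b')$ have different truth values. For a $\sigma$-formula $\theta(\bar y)$ with parameters in $N$, let $E_\theta\subseteq E$ consist of the triples with $\theta(\bar b)\leftrightarrow\theta(\bar b')$. By (ii) and the pigeonhole principle, any finitely many sets $E_\theta$ have a common member. Choose an ultrafilter $\mathcal U$ on $E$ that contains all of them.

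For $B\subseteq M$, let $\operatorname{Av}(B)$ be the set of formulae over the coloured signature, with parameters in $B$, that hold for $\mathcal U$-almost all members of $E$. This is a complete type over $B$, and it is finitely satisfiable in $N$. Choose tuples $\bar e^0,\bar e^1,\dots$ in $M$ such that $\bar e^\alpha$ realises $\operatorname{Av}(F\bar e^0\cdots\bar e^{\alpha-1})$.

All $\bar e^\alpha$ have the same type over $F$. So do all pairs $(\bar e^\beta,\bar e^\alpha)$ with $\beta<\alpha$. Indeed, a formula over $F$ holds for such a pair if and only if it holds for $(\bar e^\beta,\bar e)$ for almost all $\bar e\in E$. Since $N\subseteq F$, this depends only on the type of $\bar e^\beta$ over $F$.

Write $\bar e^0=(\bar a,\bar b,\bar b')$. By the choice of $E$ and $\mathcal U$,
$$\bar b\equiv_N\bar b'\qquad\text{and}\qquad\neg\bigl(\varphi(\bar a;\bar b)\leftrightarrow\varphi(\bar a;\bar b')\bigr).\tag{4}$$

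Fix one position in $\bar a$ and one position in $\bar b\bar b'$. Let $a^\alpha$ and $b^\alpha$ be the entries of $\bar e^\alpha$ at these positions. For suitable $i$ and $j$, all $a^\alpha$ lie in $P_i$ and all $b^\alpha$ lie in $Q_j$. We claim that
$$(a^0,b^0)\equiv_F(a^1,b^0).$$
Otherwise, some $\sigma$-formula $\psi(x,y;\bar d)$ with $\bar d$ over $F$ holds for the first pair and fails for the second. By the equalities of types above, $\psi(a^\alpha,b^\alpha;\bar d)$ then holds for all $\alpha$, while $\psi(a^\alpha,b^\beta;\bar d)$ fails for all $\beta<\alpha$. The columns of $b^0,b^1,\dots$ on $P_i\times Q_j$ are thus pairwise distinct, which contradicts (i).

By construction, $a^1\downarrow b^0$. The claim therefore gives $a^0\downarrow b^0$. The two positions were arbitrary, so Lemma 7(d) yields $\bar a\downarrow\bar b\bar b'$. Now Lemma 7(b) and the first part of (4) give $\bar b\equiv_{N\bar a}\bar b'$. This contradicts the second part of (4). ∎

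## 7 Conclusion

Every first-order relation on a monadically dependent class splits into rectangles with subpolynomial overlap (Theorem 1). Consequently, its hereditary discrepancy is subpolynomial (Theorem 2). This determines the optimal general bound for nowhere dense classes, and it characterises monadic dependence among hereditary classes. The pair decomposition of Theorem 8 needs no notion of distance or flip, so it may also be useful for other questions about relations of higher arity.

Two questions remain open here. First, Lemmas 11 and 13 are proved by compactness, so our constants are not explicit. Can they be bounded effectively in terms of the VC dimensions in (VC)? Second, Proposition 17 excludes a polylogarithmic bound in general. Does such a bound hold for all formulae on classes of bounded merge-width?

## A Details on Lemma 7

Parts (a) and (b) are standard, and parts (c) and (d) go back to Shelah [28]. We give the proofs in our notation.

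*Part (a).* The subsets of $N^{|\bar x|}$ defined by the given formulae have the finite intersection property. Extend them to an ultrafilter. The formulae over $FY$ that hold for almost all tuples form a complete type, which contains the given formulae and is finitely satisfiable in $N$. By saturation, this type is realised in $\mathcal M$.

*Part (b).* Suppose that $\theta(\bar a,\bar b)\wedge\neg\theta(\bar a,\bar b')$ holds for a tuple $\bar a$ over $X$ and a formula $\theta$ over $N$. Since $X\downarrow Y$, the same holds for a tuple over $N$ in place of $\bar a$. This contradicts $\bar b\equiv_N\bar b'$.

*Part (c).* Let $\bar a$ enumerate $X$. If both conclusions fail, then the two failures are witnessed by formulae whose parameters, apart from $d$, lie in one finite tuple $\bar b$ over $FY$. This contradicts Theorem 6 for $\bar a$, $\bar b$, and $d$.

*Part (d).* We need two further properties. The first is transitivity:
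$$X\downarrow YZ\ \text{ and }\ Z\downarrow Y\quad\text{imply}\quad XZ\downarrow Y.\tag{5}$$
To see this, take a formula over $FY$ that is satisfied by a tuple over $XZ$. First replace the entries from $X$ by elements of $N$. As $N\subseteq F$, we can then replace the entries from $Z$ as well.

The second is stationarity:
$$\bar a\downarrow Y,\quad\bar a'\downarrow Y,\ \text{ and }\ \bar a\equiv_F\bar a'\quad\text{imply}\quad\bar a\equiv_{FY}\bar a'.\tag{6}$$
Given a tuple $\bar b$ over $FY$, choose $\bar b'$ over $F$ with $\bar b'\equiv_N\bar b$. For every formula $\theta$, part (b) and $\bar a\equiv_F\bar a'$ give
$$\theta(\bar a,\bar b)\iff\theta(\bar a,\bar b')\iff\theta(\bar a',\bar b')\iff\theta(\bar a',\bar b).$$

We now show that $a\downarrow Y$ and $a\downarrow b$ imply $a\downarrow Yb$. By part (c), we may assume that $ab\downarrow Y$, and hence $b\downarrow Y$. By part (a), there is an $a'$ with $a'\equiv_{Fb}a$ and $a'\downarrow Yb$. Then $a'b\downarrow Y$ by (5), and $(a',b)\equiv_{FY}(a,b)$ by (6). Therefore, $a\downarrow Yb$. By induction on $|Y|$, the hypothesis of (d) thus gives $a\downarrow Y$ for every $a\in X$.

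Finally, $X'\downarrow Y$ and $a\downarrow Y$ imply $X'a\downarrow Y$. Indeed, part (c) gives either this conclusion or $X'\downarrow Ya$, and in the latter case (5) applies. Induction on $|X|$ completes the proof. ∎
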